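\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EP}{\mathbb{E}_{\mathbb{P}}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\hfill$\square$\medskip}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\begin{center}
{\large Existence of optimal strategies under non-convex constraints\\
in semimartingale markets,\\
with a characterization of the exponential utility}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study utility maximization with a liability when the price is a general semimartingale and the positions must lie in a closed set, which may be random, unbounded and non-convex. Under assumptions which are customary in the convex case, we prove that the exponential utility always admits an optimal strategy, given by the minimal solution of a quadratic BSDE with jumps. We show that no other utility function has this existence property. For every utility function, however, there is a unique optimal gain process for all liabilities in a dense $G_\delta$ set. The method also gives existence for the power utility without liability, when the constraint bears on the proportions of wealth.
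\end{abstract}

\section{Introduction}

This paper deals with the existence of an optimal strategy for an investor who maximizes the expected utility of terminal wealth net of a liability, and whose positions are confined to a closed set. Integer positions, minimal position sizes and bounds on the number of assets held all lead to non-convex sets. For convex sets, the question is well understood in general semimartingale models (\cite{six}, \cite{LZ}, \cite{Ras}), by proofs which take convex combinations. Hu, Imkeller and M\"uller \cite{HIM} found that, in a Brownian filtration, a quadratic BSDE gives an optimal strategy for any closed set, both for the exponential utility and for the power utility without liability. The exponential case was carried over to continuous filtrations in \cite{Mor1} and to jumps of finite activity in \cite{Mor2}. Our starting point is the paper \cite{Mor3} of Morlais, which treats jumps of infinite activity with a compact constraint set, bounded coefficients and a bounded liability; see also \cite{Bec}, \cite{LS} and \cite{BBK}. Hu, Liang and Tang \cite{HLT} allow unbounded liabilities, but for convex sets and Brownian prices. For general semimartingales and the power utility, Nutz \cite{Nutz} derives the Bellman equation under non-convex constraints. He assumes that an optimal strategy exists, and points out that convex duality is the only known route to existence in such models. Apart from the exponential case, we know of no general existence theorem in continuous time with both a liability and a non-convex constraint. The power utility with a liability is listed as open in the conclusion of \cite{Mor2}.

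We determine how far the existence theorem of \cite{HIM} extends. For the exponential utility, it holds for general semimartingales, in any filtration, with unbounded constraints and unbounded liabilities (Theorem \ref{thm:exp}). When the constraint set is bounded, the only hypothesis left is that the expected utility of not trading is finite. The theorem on the power utility extends as well (Theorem \ref{thm:power}). In the presence of a liability, on the other hand, existence fails for \emph{every} utility function which is not exponential, already for one bounded asset and the constraint set $\{0,1\}$ (Theorem \ref{thm:char}). This failure is exceptional in the sense of Baire: for every utility function, existence and uniqueness hold for a generic liability (Theorem \ref{thm:generic}).

We do not approximate the generator of the BSDE. As in \cite{Nutz}, we start from the value process and work with its joint characteristics with the price. We first absorb a change of measure in the liability, a device related to the shifts of the terminal condition in \cite{six} and \cite{Mor3}. The local minimization problem then becomes coercive, and its minimizers are automatically integrable.\footnote{For the integrability of pointwise maximizers in other settings, see \cite{KK} and \cite{CR}.} This replaces convexity. The generic result is in the spirit of the theorems of Stechkin \cite{Ste} and Baranger \cite{Bar} on non-convex minimization. Their arguments rely on the geometry of the underlying Banach space, and we use instead a perturbation adapted to $L^\infty$ and to the utility function. The counterexamples rest on the chattering phenomenon of the calculus of variations \cite{You}.

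Section 2 presents the model. Section 3 solves the BSDE and the exponential problem, and states the result on the power utility. Section 4 treats general utility functions, and Section 5 gives the characterization of the exponential one. Three technical proofs are postponed to the appendix.

\section{The model and preliminaries}

We fix a finite horizon $T$ and a filtered probability space $(\Omega,\F_T,(\F_t),\Pb)$ satisfying the usual conditions, with $\F_0$ trivial. Stopping times take their values in $[0,T]$ unless otherwise stated. The scalar product in $\R^d$ is written $px$, the stochastic integral $\pi\cdot S$, and the stochastic exponential $\mathcal E$. For a process $X$, we set $X_{\sigma,\tau}=X_\tau-X_\sigma$.

We also fix a probability measure $\Q$ equivalent to $\Pb$, with density process $D$. \emph{Expectations $\E$, martingales, characteristics and the class (D) refer to $\Q$.} The expectation under $\Pb$ is written $\EP$.

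\subsection{Preliminaries about special semimartingales}

Let $S$ and $Y$ be special semimartingales with values in $\R^d$ and $\R$. We write the characteristics of $(S,Y)$, without truncation, with respect to a predictable increasing process $A$ (\cite{JS}, II.2.9 and II.2.29). The drifts of $S$ and $Y$ are $a\,dA$ and $b\,dA$, the covariation of the continuous martingale parts is $c\,dA$, and the jump compensator is $F_t(dx,dy)\,dA_t$. The abbreviation a.e.\ refers to the measure $\Q\otimes dA$. We set
\[
c_t(p)=(-p,1)^\top c_t\,(-p,1),\qquad \chi(z)=|z|\wedge z^2,
\]
\[
q_t(p)=|pa_t|+(p,0)^\top c_t\,(p,0)+\int\chi(px)\,F_t(dx,dy).
\]
The linear space $N_t=\{p:\ q_t(p)=0\}$ consists of the positions which have no effect on the wealth. For an $S$-integrable predictable process $\pi$, we write $X^\pi=\pi\cdot S$. We use the following standard facts.

\begin{itemize}
\item[(F1)] On $\{\Delta A>0\}$, we have $c=0$, $(a,b)=\int(x,y)\,F(dx,dy)$ and $F(\R^{d+1})\Delta A\le1$.

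\item[(F2)] A predictable process $\pi$ is $S$-integrable with $X^\pi$ special if and only if $\int_0^Tq(\pi)\,dA<\infty$ a.s.\ (\cite{JS}, II.2.29 and III.6.30). We then call $\pi$ \emph{regular}. In this case $G=Y-X^\pi$ has drift $(b-\pi a)\,dA$, and $d\langle G^c\rangle=c(\pi)\,dA$.

\item[(F3)] Let $\pi$ be regular and let $\Psi\ge0$ be a Borel function with $\Psi(0,0)=0$. The process $\sum\Psi(\Delta X^\pi,\Delta Y)$ is locally integrable if and only if $\int\!\!\int\Psi(\pi x,y)\,F(dx,dy)\,dA$ is finite, and the latter is then its compensator.

\item[(F4)] Let $(J(\sigma))$ be a family of integrable $\F_\sigma$-measurable variables indexed by the stopping times, with $J(\sigma)=J(\tau)$ on $\{\sigma=\tau\}$. Suppose that it has the sub- or supermartingale property and that $J(\sigma_n)\to J(\sigma)$ in $L^1$ whenever $\sigma_n\downarrow\sigma$. Then $J(\sigma)=J_\sigma$ for a c\`adl\`ag process $J$. (Take a c\`adl\`ag version at deterministic times, and approximate $\sigma$ from above by stopping times with finitely many values.)
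\end{itemize}

\subsection{Description of the model}

The interest rate is zero and the prices form an $\R^d$-valued semimartingale $S$. The constraint is a family of closed sets $\C_t(\omega)\subset\R^d$ containing $0$. It is predictable, in the sense that $\{\C\cap O\neq\emptyset\}$ is a predictable set for every open set $O$. The following two assumptions are in force throughout.

\begin{itemize}
\item[$(H_1)$] $S$ is special under $\Q$, and $\E\,\Gamma_T<\infty$, where
\[
\gamma_t=\sup_{p\in\C_t}pa_t\ \ge0,\qquad \Gamma_t=\int_0^t\gamma\,dA.
\]
\item[$(H_2)$] The orthogonal projection of $\C_t$ on $N_t^\perp$ is closed, a.e.
\end{itemize}

Neither depends on the choice of $A$. If $\Q$ is a local martingale measure, then $(H_1)$ holds for every $\C$, with $\Gamma=0$. The case of a $\sigma$-martingale measure reduces to this one: if $\varphi>0$ is predictable and $\varphi\cdot S$ is a martingale, we replace $(S,\C)$ by $(\varphi\cdot S,\C/\varphi)$, which leaves the gains unchanged. By \cite{DS}, this covers all markets with no free lunch with vanishing risk.

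Assumption $(H_2)$ holds when $\C$ is compact or when $N=\{0\}$. Czichowsky and Schweizer \cite{CS} show that it is equivalent to the closedness of the set of constrained stochastic integrals in the semimartingale topology. It cannot be omitted, even in one period: with two copies of the same asset and $\C=\{0\}\cup\{(j,1-j-1/j):j\in\mathbb N^*\}$, the total position $1$ can be approached but not reached.

\begin{definition}
A predictable, $\C$-valued and $S$-integrable process $\pi$ is admissible if $(X^\pi)^-$ is of class (D). The set of admissible strategies is denoted by $\A$.
\end{definition}

In particular, $\A$ contains every constrained strategy whose gains are bounded from below.

\begin{lemma}\label{lem:adm}
If $\pi\in\A$, then $X^\pi-\Gamma$ is a supermartingale, and so $\pi$ is regular. If $\pi,\pi'\in\A$ and $H\in\F_\sigma$, the strategy which follows $\pi$ and, on $H$, switches to $\pi'$ after $\sigma$ belongs to $\A$.
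\end{lemma}

\noindent\textit{Proof.} For each $n$, $\one_{\{|\pi|\le n\}}\cdot(X^\pi-\Gamma)$ is a local supermartingale, so $X^\pi-\Gamma$ is a $\sigma$-supermartingale. Let $\tau_j=\inf\{t:X^\pi_t<-j\}\wedge T$. The process stopped at $\tau_j$ becomes non-negative after addition of the martingale $\E(j+(X^\pi_{\tau_j})^-+\Gamma_T\,|\,\F_t)$. A non-negative $\sigma$-supermartingale is a supermartingale (\cite{Kal}, Proposition 3.1). We then let $j\to\infty$, using Fatou's lemma and the class (D) property. For the second assertion, switching preserves the supermartingale property, and the negative part of a supermartingale on $[0,T]$ is of class (D). \fin

\begin{definition}
A utility function is an upper semicontinuous concave function $U:\R\to[-\infty,\infty)$ with the following properties, for some $\ell\in[-\infty,\infty)$. It equals $-\infty$ below $\ell$. On $(\ell,\infty)$, it is finite, strictly increasing, strictly concave and continuously differentiable, with $U'(\ell+)=\infty$ and $U'(\infty)=0$.
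\end{definition}

The liability is a real random variable $B$, in which we absorb the initial capital. The problem under study is
\begin{equation}\label{eq:problem}
v(B)=\sup_{\pi\in\A}\EP\,U(X^\pi_T-B).
\end{equation}

\section{The quadratic BSDE with jumps}

\subsection{Main assumptions}

We shall meet several generators of the same form. Let $Y$ be a special semimartingale and let $\lambda\in(0,\infty]$. Let $\Psi:\R^2\to[0,\infty]$ be a Borel function, lower semicontinuous in its first variable, such that $\Psi(0,0)=0$ and, for a constant $C_0$,
\begin{equation}\label{eq:coercive}
\chi(u)\le C_0\big(\Psi(u,y)+\chi(y)\big)\qquad\text{for all }u,y.
\end{equation}
Since $\chi(z+z')\le4\chi(z)+4\chi(z')$, this holds for $\Psi(u,y)=\psi(y-u)$ as soon as $\psi$ dominates a positive multiple of $\chi$. With the convention $\infty\cdot0=0$, we set
\begin{equation}\label{eq:h}
h_t(p)=-pa_t+\lambda\,c_t(p)+\int\Psi(px,y)\,F_t(dx,dy),\qquad f_t=\inf_{p\in\C_t}h_t(p).
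\end{equation}
Note that $f\ge-\gamma$ and that $h_t(p)$ depends only on the projection of $p$ on $N_t^\perp$. The next lemma is proved in Appendix A1.

\begin{lemma}\label{lem:select}
(i) Almost everywhere, for every $r\in\R$, the projection of $\{p\in\C:h(p)\le r\}$ on $N^\perp$ is compact.\\
(ii) There is a predictable $\C$-valued process $\hat\pi$ with $h(\hat\pi)=f$ a.e.\\
(iii) Every predictable $\C$-valued process $\pi$ with $\int_0^Th(\pi)^+dA<\infty$ is regular.
\end{lemma}

Let now $U(w)=-e^{-\alpha w}$ with $\alpha>0$. We assume
\begin{itemize}
\item[$(H_3)$] $\EP\,e^{\alpha B}<\infty$, and $\xi=B-\frac1\alpha\ln D_T$ belongs to $L^1(\Q)$.
\end{itemize}
As $\E\,e^{\alpha\xi}=\EP\,e^{\alpha B}$, the second condition only bears on $\xi^-$. It holds when $\Q$ has finite relative entropy and $B^-\in L^1(\Q)$. With $g_\alpha(z)=(e^{\alpha z}-1-\alpha z)/\alpha$, the generator of the exponential problem is
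\begin{equation}\label{eq:gen}
f_t=\min_{p\in\C_t}\Big(-pa_t+\frac\alpha2\,c_t(p)+\int g_\alpha(y-px)\,F_t(dx,dy)\Big).
\end{equation}
A solution of the BSDE is a special semimartingale $Y$ such that, for some local martingale $M$,
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^Tf_s\,dA_s-(M_T-M_t),
\end{equation}
where $f$ is computed from the characteristics of $(S,Y)$. In other words, $Y_T=\xi$ and $b+f=0$ a.e.

\subsection{Theoretical results}

\begin{theorem}\label{thm:exp}
Let $U(w)=-e^{-\alpha w}$ and assume $(H_1)$, $(H_2)$ and $(H_3)$.\\
(i) The BSDE (\ref{eq:bsde}) has a solution $Y$ of class (D). It is the smallest solution whose negative part is of class (D).\\
(ii) For every initial capital $x$, we have $v(B-x)=-\exp(-\alpha(x-Y_0))$.\\
(iii) An optimal strategy exists. A predictable $\C$-valued process is admissible and optimal if and only if it attains the minimum in (\ref{eq:gen}) a.e.
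\end{theorem}

\begin{cor}
Let $S$ be any semimartingale, let $\C$ be contained in a fixed ball, and assume only that $\EP\,e^{\alpha B}<\infty$. Then the expected exponential utility attains its maximum over all predictable $\C$-valued strategies.
\end{cor}

\noindent\textit{Proof.} By \cite{DM}, VII.58, there is an equivalent measure $\Q$, with bounded density with respect to $e^{\alpha B}d\Pb$, under which $S$ belongs to the space $\mathcal H^1$ of semimartingales. Then $(H_1)$ holds and all $\C$-valued strategies are admissible. Moreover $(H_2)$ holds by compactness, and $(H_3)$ holds because $\xi$ is bounded from below. \fin

Let us relate (\ref{eq:bsde}) to the equation of \cite{Mor3}. There, the filtration is generated by a Brownian motion $W$ and a Poisson measure with L\'evy measure $n$, and the return is $dS=\sigma(\theta\,dt+dW)+\int\beta\,d\tilde N_p$, with $\sigma\ne0$ and $\theta$ bounded. With $D=\mathcal E(-\theta\cdot W)$, both $(H_1)$ and $(H_2)$ hold for every closed $\C$ containing $0$. For an optimal $\pi$, the proof below shows that $e^{\alpha(Y-X^\pi)}$ is a martingale, so $Y$ does not jump at predictable times. By predictable representation, $Y+\frac1\alpha\ln D$ then solves, under $\Pb$, the BSDE with terminal value $B$ and generator
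\[
\min_{p\in\C}\Big(\frac\alpha2\Big|p\sigma-z-\frac\theta\alpha\Big|^2+\int g_\alpha(u-p\beta)\,dn\Big)-\theta z-\frac{\theta^2}{2\alpha},
\]
which is the generator of \cite{Mor3}.

The same method applies to the power utility. In the next statement, $S$ stands for the returns and $\pi$ for the proportions of wealth. We denote by $\A^\times$ the set of predictable, $\C$-valued and $S$-integrable processes with $\pi\Delta S\ge-1$.

\begin{theorem}\label{thm:power}
Let $\eta<1$, $\eta\ne0$. Assume that $S$ is a local martingale under $\Q$, that $(H_2)$ holds, and that $\EP\,D_T^{\eta/(\eta-1)}<\infty$ (which is automatic if $\eta<0$). Then $\frac1\eta\,\EP\,\mathcal E(\pi\cdot S)_T^\eta$ attains its maximum over $\A^\times$.
\end{theorem}

The proof is given in Appendix A3. For exponential L\'evy models, see \cite{Nutz2}.

\subsection{Proof of the main existence result}

We prove Theorem \ref{thm:exp} in three steps.
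\begin{itemize}
\item We construct the value process and show that its logarithm $Y$ is a special semimartingale.
\item We show that $Y$ solves the BSDE, without knowing that an optimal strategy exists.
\item We check that every pointwise minimizer is admissible and optimal.
\end{itemize}
Multiplying $S$, $B$ and $Y$ by $\alpha$, we may take $\alpha=1$. For a special semimartingale $Y$ and a regular $\pi$, we set $G=Y-X^\pi$ and $R^\pi=e^G$. It\^o's formula gives
\[
R^\pi=R^\pi_0\,\mathcal E\Big(G-G_0+\tfrac12\langle G^c\rangle+\sum g_1(\Delta G)\Big).
\]
By (F2) and (F3), $R^\pi$ is special if and only if $\int_0^Th(\pi)^+dA<\infty$, and its drift is then
\begin{equation}\label{eq:drift}
R^\pi_-\,\big(b+h(\pi)\big)\,dA .
\end{equation}
We also note that
\begin{equation}\label{eq:neg}
(X^\pi)^-\le\ln^+R^\pi+Y^-,
\end{equation}
and that $\ln^+$ maps $L^1$-bounded families of positive variables to uniformly integrable ones.

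\subsubsection{Step 1: the value process}

For a stopping time $\sigma$, we define
\[
J(\sigma)=\essinf_{\pi\in\A}\E\big(e^{\xi-X^\pi_{\sigma,T}}\,\big|\,\F_\sigma\big).
\]
Jensen's inequality with Lemma \ref{lem:adm}, and the choice $\pi=0$, give
\begin{equation}\label{eq:bounds}
\exp\E(\xi-\Gamma_T\,|\,\F_\sigma)\le J(\sigma)\le\E(e^\xi\,|\,\F_\sigma).
\end{equation}
We claim that for each $\varepsilon>0$ there is $\pi\in\A$ with
\begin{equation}\label{eq:epsopt}
\E\big(e^{\xi-X^\pi_{\sigma,T}}\,\big|\,\F_\sigma\big)\le(1+\varepsilon)J(\sigma).
\end{equation}
Indeed, $J(\sigma)$ is positive and is the infimum along a sequence $(\pi^j)$. So there is a partition $(H_j)$ in $\F_\sigma$ such that $\pi^j$ satisfies (\ref{eq:epsopt}) on $H_j$. The process $\pi=\sum_j\one_{H_j}\pi^j\one_{(\sigma,T]}$ is regular, since the condition in (F2) is pathwise, and it satisfies (\ref{eq:epsopt}). Hence $(X^\pi_T)^-\le e^{\xi-X^\pi_T}+\xi^-$ is integrable. Lemma \ref{lem:adm}, applied on each $H_j$, gives $X^\pi_t\ge-\E((X^\pi_T)^-+\Gamma_T\,|\,\F_t)$. Thus $\pi\in\A$.

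Let $\pi\in\A$ and $\sigma\le\tau$. Following $\pi$ up to $\tau$, and then a strategy satisfying (\ref{eq:epsopt}) at $\tau$, we obtain
\begin{equation}\label{eq:dpp}
J(\sigma)\le\E\big(e^{-X^\pi_{\sigma,\tau}}J(\tau)\,\big|\,\F_\sigma\big).
\end{equation}
For $\pi=0$, this is the submartingale property of $J$. Now let $\sigma_n\downarrow\sigma$ and let $\pi$ satisfy (\ref{eq:epsopt}). Then
\[
J(\sigma_n)\le e^{X^\pi_{\sigma,\sigma_n}}\,\E\big(e^{\xi-X^\pi_{\sigma,T}}\,\big|\,\F_{\sigma_n}\big),
\]
and the right-hand side has an a.s.\ limit not exceeding $(1+\varepsilon)J(\sigma)$. Hence $\limsup J(\sigma_n)\le J(\sigma)$. Since $\E J(\sigma_n)\ge\E J(\sigma)$ and the family is uniformly integrable, $J(\sigma_n)\to J(\sigma)$ in $L^1$.

By (F4), $J$ is a c\`adl\`ag submartingale. By (\ref{eq:bounds}), $\inf_tJ_t>0$ a.s., and $Y=\ln J$ is a semimartingale of class (D). It is therefore special, and $Y_T=\xi$.

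\subsubsection{Step 2: identification of the drift}

We set $k=b+f$ and prove that $k=0$ a.e.

Since $R^0=J$ is special, $\int_0^Th(0)\,dA<\infty$. Let $\hat\pi$ be given by Lemma \ref{lem:select}(ii). As $h(\hat\pi)\le h(0)$, the process $\hat\pi$ is regular and $R^{\hat\pi}$ is special. Choose stopping times $\tau_n$, equal to $T$ for large $n$ almost surely, such that $\sup_{t\le\tau_n}R^{\hat\pi}_t$ is integrable. By (\ref{eq:neg}), $\hat\pi\one_{[0,\tau_n]}$ is admissible. By (\ref{eq:dpp}), $R^{\hat\pi}$ is then a submartingale on $[0,\tau_n]$, and (\ref{eq:drift}) yields $k\ge0$.

Next, take $\pi^n\in\A$ with $\E R^{\pi^n}_T\le J_0+1/n$. By (\ref{eq:dpp}), $R^{\pi^n}$ is a positive submartingale. Since $b+h(\pi^n)\ge k\ge0$, its Doob--Meyer decomposition gives
\begin{equation}\label{eq:small}
\E\Big(\inf_tR^{\pi^n}_t\int_0^Tk\,dA\Big)\le\E\int_0^TR^{\pi^n}_-\big(b+h(\pi^n)\big)\,dA\le\frac1n .
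\end{equation}
By (\ref{eq:neg}), $\E(X^{\pi^n}_T)^-$ is bounded. The maximal inequality for the supermartingales $X^{\pi^n}-\Gamma$ shows that $\sup_tX^{\pi^n}_t$ is bounded in probability. Since $\inf_tJ_t>0$, so is $1/\inf_tR^{\pi^n}_t$. Thus (\ref{eq:small}) forces $\int_0^Tk\,dA=0$, and $Y$ solves (\ref{eq:bsde}).

\subsubsection{Step 3: conclusion}

Let $Y'$ be any solution whose negative part is of class (D). Let $\pi$ be any predictable $\C$-valued process attaining a.e.\ the minimum in the generator of $Y'$. By Lemma \ref{lem:select}, such processes exist and are regular. By (\ref{eq:drift}), $e^{Y'-X^\pi}$ is a positive local martingale, hence a supermartingale. Then (\ref{eq:neg}) shows that $\pi\in\A$, and consequently
\[
J_t\le\E\big(e^{\xi-X^\pi_{t,T}}\,\big|\,\F_t\big)\le e^{Y'_t}.
\]
This proves (i). For $Y'=Y$, both inequalities are equalities. Since $\E\,e^{\xi-X^\pi_T}=\EP\,e^{B-X^\pi_T}$ for every strategy, $\pi$ is optimal and (ii) follows. Conversely, if $\pi\in\A$ is optimal, then $R^\pi$ is a submartingale with constant expectation. Its drift (\ref{eq:drift}) vanishes, so that $h(\pi)=-b=f$ a.e. \fin

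\section{An existence result for general utility functions}

Let $U$ be any utility function and let $U^*(y)=\sup_w(U(w)-wy)$. The finite entropy condition is replaced by its usual counterpart:
\begin{itemize}
\item[$(H_4)$] $\EP\,U^*(\lambda D_T)^+<\infty$ for every $\lambda>0$.
\end{itemize}
We fix $B_0\in L^1(\Q)$, for instance $B_0=0$, and equip $B_0+L^\infty$ with the distance $|B-B'|_\infty$. On this space, the inequality $U(w)\le U^*(D_T)+D_Tw$ and Lemma \ref{lem:adm} show that the expectations in (\ref{eq:problem}) are well defined and that $v<\infty$. The interior of the set $\{v>-\infty\}$ is
\[
\mathcal D=\{B\in B_0+L^\infty:\ v(B+r)>-\infty\text{ for some }r>0\}.
\]
If $B_0=0$ and $U$ is finite on $\R$, then $\mathcal D=L^\infty$.

\begin{theorem}\label{thm:generic}
Assume $(H_1)$, $(H_2)$ and $(H_4)$. For every $B$ in a dense $G_\delta$ subset of $\mathcal D$, the following assertions hold.\\
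(i) Problem (\ref{eq:problem}) has an optimal strategy $\pi^*$.\\
(ii) All optimal strategies have the same gain process.\\
(iii) For every maximizing sequence $(\pi^n)$, we have $X^{\pi^n}_T\to X^{\pi^*}_T$ in probability.
\end{theorem}

\paragraph*{Step 1: a priori estimates and closedness}
The first lemma is a standard use of Fenchel's inequality; compare \cite{Ras}.

\begin{lemma}\label{lem:apriori}
Let $B\in L^1(\Q)$ and $r\in\R$. The variables $w=X^\pi_T-B$, with $\pi\in\A$ and $\EP\,U(w)\ge r$, are bounded in $L^1(\Q)$. The variables $w^-$ are uniformly integrable under $\Q$, and the variables $U(w)^+$ are uniformly integrable under $\Pb$.
\end{lemma}

\noindent\textit{Proof.} We have $\E\,w\le\E(\Gamma_T-B)$. Given an event $H$, we use $U(w)\le U^*(\lambda D_T)^++\lambda D_Tw$ with some $\lambda>1$ on $H\cap\{w<0\}$, and with $\lambda=1$ elsewhere. This gives
\[
(\lambda-1)\,\E(w^-\one_H)\le C_1+\EP\big(U^*(\lambda D_T)^+\one_H\big),
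\]
where $C_1$ does not depend on $w$, $H$ or $\lambda$. The choice $H=\Omega$ bounds $\E\,w^-$, and hence $\E|w|$. Taking $\lambda$ large and then $H$ of small probability gives the uniform integrability of $w^-$. Finally,
\[
\EP(U(w)^+\one_H)\le\EP\big(U^*(\lambda D_T)^+\one_H\big)+\lambda\,\E|w|,
\]
and we take first $\lambda$ and then $\Pb(H)$ small. \fin

\begin{lemma}\label{lem:closed}
Let $\zeta\in L^1(\Q)$ satisfy $\inf_{\pi\in\A}\E(\zeta-X^\pi_T)^+=0$. Then $X^\pi_T\ge\zeta$ for some $\pi\in\A$.
\end{lemma}

Results of this kind are classical for convex constraints (\cite{DS}, \cite{FK}). In a Brownian filtration, they are available without convexity through minimal supersolutions of BSDEs (\cite{Peng}, \cite{HKM}). The version needed here is proved in Appendix A2.

\paragraph*{Step 2: perturbation of the liability}
We use the distance $\EP(|\zeta-\zeta'|\wedge1)$ for convergence in probability. For $B\in\mathcal D$ and $r>0$, we set
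\[
\mathcal M(B,r)=\big\{X^\pi_T:\ \pi\in\A,\ \ \EP\,U(X^\pi_T-B+r)\ge v(B+r)-r\big\}.
\]
Let $\mathcal O_\varepsilon$ be the set of all $B\in\mathcal D$ such that $\mathcal M(B,r)$ has diameter at most $\varepsilon$ for some $r>0$. If $|B'-B|_\infty\le r/2$, then $\mathcal M(B',r/2)\subset\mathcal M(B,r)$, because $U$ and $v$ are monotone. Hence $\mathcal O_\varepsilon$ is open.

\begin{lemma}\label{lem:dense}
For every $\varepsilon>0$, the set $\mathcal O_\varepsilon$ is dense in $\mathcal D$.
\end{lemma}

\noindent\textit{Proof.} Fix $B\in\mathcal D$ and $\delta>0$. We introduce the function whose graph is parallel to that of $U$ at distance $\delta$:
\[
U_\delta(w)=\max_{|z|\le\delta}\Big(U(w+z)+\sqrt{\delta^2-z^2}\Big).
\]
For $w>\ell-\delta$, the maximizer $z(w)$ is the solution in $(0,\delta)$ of
\[
w=(U')^{-1}\Big(\frac{z}{\sqrt{\delta^2-z^2}}\Big)-z .
\]
If $\ell$ is finite, we put $z(\ell-\delta)=\delta$. The function $z(\cdot)$ is thus continuous and strictly decreasing on a closed interval which contains $\{U_\delta>-\infty\}$. The second derivative of $\sqrt{\delta^2-z^2}$ is at most $-1/\delta$. Hence, whenever $|z|\le\delta$ and $U(w+z)>-\infty$,
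\begin{equation}\label{eq:strong}
U(w+z)+\sqrt{\delta^2-z^2}+\frac{(z-z(w))^2}{2\delta}\le U_\delta(w).
\end{equation}

For $s\ge0$, we set $\phi(s)=\sup_{\pi\in\A}\EP\,U_\delta(X^\pi_T-B+s)$. This function is non-decreasing, and it is finite since $U\le U_\delta\le U(\cdot+\delta)+\delta$. We fix a point $s\in(0,\delta)$ at which it is continuous. For $0<r<s$, we choose $\pi^r\in\A$ such that
\[
w_r=X^{\pi^r}_T-B+s-r\qquad\text{satisfies}\qquad \EP\,U_\delta(w_r)\ge\phi(s-r)-r .
\]
The perturbed liability is
\[
B_r=B-s-z(w_r).
\]
It lies between $B-2\delta$ and $B$, and so belongs to $\mathcal D$. Put $e_r=\EP\sqrt{\delta^2-z(w_r)^2}$. The strategy $\pi^r$ shows that
\begin{equation}\label{eq:low1}
v(B_r+r)\ge\EP\,U(w_r+z(w_r))\ge\phi(s-r)-r-e_r .
\end{equation}
Let now $\zeta\in\mathcal M(B_r,r)$ and $w=\zeta-B+s+r$. Then
\begin{equation}\label{eq:low2}
\EP\,U(w+z(w_r))=\EP\,U(\zeta-B_r+r)\ge\phi(s-r)-2r-e_r ,
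\end{equation}
whereas $\EP\,U_\delta(w)\le\phi(s+r)$. Inequality (\ref{eq:strong}) with $z=z(w_r)$ therefore gives
\begin{equation}\label{eq:close}
\EP\big(z(w_r)-z(w)\big)^2\le2\delta\big(\phi(s+r)-\phi(s-r)+2r\big).
\end{equation}
The right-hand side does not depend on $\zeta$ and tends to $0$ with $r$.

By (\ref{eq:low1}) and (\ref{eq:low2}), both $X^{\pi^r}_T$ and $\zeta$ have expected utility at least $\phi(0)-3\delta$ for the liability $B-3\delta$. By Lemma \ref{lem:apriori}, $w_r$ and $w$ are bounded in probability, uniformly in $r$ and $\zeta$. The restriction of $z(\cdot)$ to a compact interval has a uniformly continuous inverse. So (\ref{eq:close}) implies that $w-w_r\to0$ in probability as $r\to0$, uniformly in $\zeta\in\mathcal M(B_r,r)$. The diameter of $\mathcal M(B_r,r)$ thus tends to $0$, and $B_r\in\mathcal O_\varepsilon$ for small $r$. Since $|B_r-B|_\infty\le2\delta$ and $\delta$ is arbitrary, the lemma follows. \fin

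\paragraph*{Step 3: conclusion}
By Baire's theorem, $\bigcap_j\mathcal O_{1/j}$ is a dense $G_\delta$ subset of $\mathcal D$. Let $B$ belong to it. For each $r>0$, the terminal gains of any maximizing sequence eventually lie in $\mathcal M(B,r)$. They therefore converge in probability to a limit $\zeta$, which does not depend on the sequence.

By Lemma \ref{lem:apriori}, $\zeta\in L^1(\Q)$ and $\E(\zeta-X^{\pi^n}_T)^+\to0$. The same lemma, Fatou's lemma and the upper semicontinuity of $U$ give $\EP\,U(\zeta-B)\ge v(B)$. Lemma \ref{lem:closed} provides $\pi^*\in\A$ with $X^{\pi^*}_T\ge\zeta$, and this strategy is optimal. An optimal strategy defines a constant maximizing sequence, so its terminal gain equals $\zeta$. This proves (i) and (iii).

Finally, let $\pi$ and $\pi'$ be optimal. Switching from $\pi$ to $\pi'$ at time $t$ on $\{X^\pi_t>X^{\pi'}_t\}$ yields the terminal gain $\zeta+(X^\pi_t-X^{\pi'}_t)^+$. This gain is optimal, and so equals $\zeta$. By symmetry, $X^\pi_t=X^{\pi'}_t$, which proves (ii). \fin

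\section{Application to a characterization of the exponential utility}

We now show that the exceptional set in Theorem \ref{thm:generic} cannot be dispensed with, unless $U$ is exponential. Here $B_0=0$.

\begin{theorem}\label{thm:char}
For a utility function $U$, the following assertions are equivalent.\\
(i) Up to an increasing affine transformation, $U(w)=-e^{-\alpha w}$ on $\R$ for some $\alpha>0$.\\
(ii) In every model satisfying $(H_1)$, $(H_2)$ and $(H_4)$, problem (\ref{eq:problem}) has an optimal strategy for every $B\in\mathcal D$.\\
(iii) The same holds for the following models only: $\C=\{0,1\}$, the filtration is generated by a Brownian motion and a Poisson process, $S$ is a bounded real $\Q$-martingale, and $D_T$ and $1/D_T$ are bounded.
\end{theorem}

In particular, for the power and logarithmic utilities, a bounded liability may admit no optimal strategy.

\subsubsection*{Proof of Theorem \ref{thm:char}}

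For the exponential utility, $(H_4)$ means that $\Q$ has finite relative entropy. Hence (i) implies (ii) by Theorem \ref{thm:exp}. Clearly, (ii) implies (iii). We assume that (i) fails and construct a counterexample to (iii).

\paragraph*{Choice of the parameters}
For $\varepsilon>0$, $\rho\in(0,1)$ and $u>\ell+\varepsilon$, we set
\[
I(u)=U(u)-U(u-\varepsilon),\qquad r(u)=\frac{(1-\rho)U'(u)+\rho\,U'(u-\varepsilon)}{I(u)}.
\]
We claim that $r$ fails to be non-decreasing for some pair $(\varepsilon,\rho)$. Suppose the contrary. Letting $\rho$ tend to $0$ and to $1$, we find that, for every $\varepsilon$, the functions
\[
\frac{U(u)-U(u-\varepsilon)}{U'(u)}\qquad\text{and}\qquad\frac{U(u+\varepsilon)-U(u)}{U'(u)}
\]
are non-increasing in $u$. Fix $s>0$ and put $\varphi(u)=U'(u)/U'(u+s)$. Comparing the values of these functions at $u$ and $u+s$, we get
\[
\int_\Lambda\big(\varphi(z)-\varphi(u)\big)\,U'(z+s)\,dz\ge0
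\]
for every compact interval $\Lambda\subset(\ell,\infty)$ having $u$ as an endpoint. Applying this on both sides of a point where $\varphi$ attains its maximum over a compact interval, we see that $\varphi$ is constant. Thus $\ln U'(u+s)-\ln U'(u)$ depends only on $s$, and the continuous function $\ln U'$ is affine. The conditions $U'(\infty)=0$ and $U'(\ell+)=\infty$ then give (i), a contradiction.

We can therefore fix $\varepsilon$, $\rho$ and $\ell+\varepsilon<u_1<u_2$ with $r(u_1)>r(u_2)$. We choose $k\in(r(u_2),r(u_1))$ such that $\{r=k\}$ has empty interior, which excludes only countably many values. Let $\Phi$ be a primitive of $I\,(r-k)$. Since $\Phi'(u_1)>0>\Phi'(u_2)$, the maximum of $\Phi$ over $[u_1,u_2]$ is attained at an interior point $\bar u$. Moreover, $\Phi$ is constant on no interval. We normalize it so that
\[
\Phi(u)=U(u)-\rho I(u)-k\int_{\bar u}^uI(z)\,dz .
\]
Finally, we take $m>0$ so small that $[\bar u-mT,\bar u+mT]\subset[u_1,u_2]$.

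\paragraph*{The market and the liability}
Under $\Pb$, let $W$ be a Brownian motion and let $\theta$ be the first jump time of an independent Poisson process with intensity $km$. Let $H$ be an event of probability $\rho$ determined by $W_T-W_{T/2}$. We set $\tau=\theta\wedge\frac T2$ and
\[
S_t=m(t\wedge\tau)-\varepsilon\one_{\{\theta\le t\wedge T/2\}},\qquad
B=\rho m\tau-\bar u+\varepsilon\one_{H\cap\{\theta>T/2\}} .
\]
Changing the intensity to $m/\varepsilon$ on $[0,\tau]$ defines a martingale measure $\Q$ for which $D_T$ and $1/D_T$ are bounded. Every predictable $\{0,1\}$-valued process $\pi$ has bounded gains and is admissible. We associate with it the continuous process
\[
u^\pi_t=\bar u+m\int_0^t(\pi_s-\rho)\,ds\ \in[u_1,u_2].
\]
Then
\[
X^\pi_T-B=u^\pi_\tau-\varepsilon\big(\pi_\theta\one_{\{\theta\le T/2\}}+\one_{H\cap\{\theta>T/2\}}\big).
\]
This is at least $u_1-\varepsilon>\ell$, so that $B\in\mathcal D$. The term in parentheses equals $0$ or $1$, and $H$ is independent of $\F_{T/2}$. Hence
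\[
\EP\,U(X^\pi_T-B)=\EP\big(U(u^\pi_\tau)-\rho I(u^\pi_\tau)\big)-\EP\big((\pi_\theta-\rho)I(u^\pi_\theta)\one_{\{\theta\le T/2\}}\big).
\]
By the compensation formula, the last expectation equals
\[
km\,\EP\int_0^\tau(\pi_t-\rho)I(u^\pi_t)\,dt=k\,\EP\int_{\bar u}^{u^\pi_\tau}I(z)\,dz .
\]
We obtain, for every strategy,
\[
\EP\,U(X^\pi_T-B)=\EP\,\Phi(u^\pi_\tau)\le\Phi(\bar u).
\]

\paragraph*{The supremum is not attained}
Let $\pi^n$ be periodic with period $1/n$, and equal to $1$ during a fraction $\rho$ of each period. Then $u^{\pi^n}\to\bar u$ uniformly, so $v(B)=\Phi(\bar u)$. If $\pi$ were optimal, we would have $\Phi(u^\pi_\tau)=\Phi(\bar u)$ a.s. The compensation formula would then give
\[
\EP\int_0^\tau\big(\Phi(\bar u)-\Phi(u^\pi_t)\big)\,dt=0,
\]
so that $\Phi(u^\pi)=\Phi(\bar u)$ on $[0,\tau]$. As $\Phi$ is constant on no interval, $u^\pi$ would be constant on $[0,\tau]$. This means that $\pi_t=\rho$ for almost every $t\le\tau$, which is impossible. \fin

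\section{Conclusion}

Under closed constraints on the positions, the existence of an optimal strategy for all liabilities does not depend on the filtration, on the jumps or on the boundedness of the data. It is a property of the exponential utility, and of no other utility function. For the others, including the power utility, existence and uniqueness hold for generic liabilities. We have not addressed uniqueness for the BSDE beyond minimality, nor constraints on proportions in the presence of a liability. Our counterexamples use one jump, and we do not know whether continuous prices suffice to single out the exponential utility.

\section{Appendix}

\subsection{A1: Proof of Lemma \ref{lem:select}}

For $p\in\C$, we have
\[
h(p)+\gamma=(\gamma-pa)+\lambda\,c(p)+\int\Psi(px,y)\,F(dx,dy),
\]
and the three terms on the right are non-negative. Moreover, $|pa|\le\gamma+(\gamma-pa)$ and $(p,0)^\top c\,(p,0)\le2c(p)+2c(0)$. Together with (\ref{eq:coercive}), this gives a constant $C_1$ such that
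\begin{equation}\label{eq:qbound}
q(p)\le C_1\Big(h(p)^++\gamma+c(0)+\int\chi(y)\,F(dx,dy)\Big),\qquad p\in\C .
\end{equation}
The last three terms are a.s.\ integrable with respect to $dA$, by $(H_1)$ and because $Y$ is special. With (F2), this proves (iii).

By Fatou's lemma, $h$ and $q$ are lower semicontinuous in $p$. Both are invariant under translation by $N$. The function $q$ has a positive minimum on the unit sphere of $N^\perp$ (if $N^\perp\neq\{0\}$), and $q(sp)\ge s\,q(p)$ for $s\ge1$. By (\ref{eq:qbound}), the set in (i) is therefore bounded. It is closed by $(H_2)$, which proves (i). In particular, the infimum defining $f$ is attained a.e.

The function $h$ and the graph of $\C$ are measurable for the product of the predictable $\sigma$-field and the Borel $\sigma$-field of $\R^d$. By the measurable projection theorem, $f$ is measurable for the completion of the predictable $\sigma$-field under the $\sigma$-finite measure $\Q\otimes dA$. Aumann's selection theorem gives a minimizer with the same measurability. We modify it on a null set to make it predictable, and give it the value $0$ wherever the modification leaves $\C$. This proves (ii). \fin

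\subsection{A2: Proof of Lemma \ref{lem:closed}}

\paragraph*{The price of approximate superhedging}
For a stopping time $\sigma$ and a rational $x$, we set
\[
d_\sigma(x)=\essinf_{\pi\in\A}\E\big((\zeta-x-X^\pi_{\sigma,T})^+\,\big|\,\F_\sigma\big).
\]
This is non-increasing and $1$-Lipschitz in $x$, and we extend it to $\R$ by continuity. Approximation by simple variables shows that the formula remains valid when $x$ is replaced by an integrable $\F_\sigma$-measurable variable $\nu$. By Lemma \ref{lem:adm}, the family under the essential infimum is directed downwards, so that
\begin{equation}\label{eq:dist}
\E\,d_\sigma(\nu)=\inf_{\pi\in\A}\E(\zeta-\nu-X^\pi_{\sigma,T})^+ .
\end{equation}
Let $V(\sigma)=\inf\{x:d_\sigma(x)=0\}$, with $\inf\emptyset=\infty$. Then $V(0)\le0$ and $V(T)=\zeta$. By Lemma \ref{lem:adm}, $V(\sigma)\ge m_\sigma$, where $m_t=\E(\zeta-\Gamma_T\,|\,\F_t)$.

Let $\sigma\le\tau$, and let $\nu\ge V(\sigma)$ be integrable and $\F_\sigma$-measurable. By (\ref{eq:dist}), there are $\pi^j\in\A$ such that $e_j=(\zeta-\nu-X^{\pi^j}_{\sigma,T})^+$ satisfies $\E\,e_j\le2^{-j}$. Put $\nu_j=\nu+X^{\pi^j}_{\sigma,\tau}$. Then $\E\,d_\tau(\nu_j)\le2^{-j}$, so $d_\tau(\nu_j)\to0$ a.s., and
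\[
\liminf_j\nu_j\ge V(\tau).
\]
By Lemma \ref{lem:adm}, the $\nu_j$ have the common integrable lower bound $m_\tau-\E(\sum_ie_i\,|\,\F_\tau)$. Fatou's lemma thus gives $\E(V(\tau)-\Gamma_\tau\,|\,\F_\sigma)\le\nu-\Gamma_\sigma$. With $\sigma=0$ and $\nu=0$, we see that every $V(\tau)$ is integrable. With $\nu=V(\sigma)$, we then see that $V-\Gamma$ has the supermartingale property. Dominated convergence, applied to $(V(\tau)-\nu_j)^+$, also gives
\begin{equation}\label{eq:localhedge}
\inf_{\pi\in\A}\E\big(V(\tau)-V(\sigma)-X^\pi_{\sigma,\tau}\big)^+=0 .
\end{equation}

If $\sigma_j\downarrow\sigma$, the convergence theorem for reversed supermartingales shows that $V(\sigma_j)$ converges in $L^1$ to an $\F_\sigma$-measurable variable $\nu\le V(\sigma)$. Using in (\ref{eq:dist}) strategies which vanish up to $\sigma_j$, we get
\[
\E\,d_\sigma(\nu)\le\E\,d_{\sigma_j}(\nu)\le\E|\nu-V(\sigma_j)|\to0 .
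\]
Hence $\nu=V(\sigma)$. By (F4), $V$ is a c\`adl\`ag process, and
\[
V=V_0+M+\Gamma-K,
\]
where $M$ is a local martingale and $K$ is predictable and increasing, with $M_0=K_0=0$. From now on, the characteristics are those of $(S,V)$.

\paragraph*{An inequality for the drift}
For an integer $n\ge1$, we put $\psi_n(z)=g_n(z)\wedge n|z|$. These functions increase with $n$, and each of them lies between two positive multiples of $\chi$. Let $h^n$ and $f^n$ be given by (\ref{eq:h}) with $\lambda=n/2$ and $\Psi(u,y)=\psi_n(y-u)$. We fix $n$ and prove that
\begin{equation}\label{eq:kneg}
k:=b+f^n\le0\quad\text{a.e.}
\end{equation}
Since $-\gamma\le f^n\le h^n(0)$, we have $\int_0^T|k|\,dA<\infty$. The function $\varphi(z)=1+nz+n\psi_n(z)$ satisfies
\begin{equation}\label{eq:phi}
0<\varphi(z)\le e^{nz},\qquad\varphi(z)\le1+2n^2z^+ .
\end{equation}
On $\{\Delta A>0\}$, (F1) gives
\[
1+n\big(b+h^n(p)\big)\Delta A=1-F(\R^{d+1})\Delta A+\Delta A\int\varphi(y-px)\,F(dx,dy)>0 .
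\]
As the infimum $f^n$ is attained, $1+nk\,\Delta A>0$. So the predictable process $\Lambda=\mathcal E(n\int k\,dA)$ is positive, both $\Lambda$ and $1/\Lambda$ are locally bounded, and
\begin{equation}\label{eq:inverse}
d(1/\Lambda)=-(nk/\Lambda)\,dA .
\end{equation}
Let $\vartheta$ be a stopping time up to which $M$ is a martingale and $K$ and $1/\Lambda$ are bounded by a constant $r$. Such times can be found with $\Q(\vartheta=T)$ arbitrarily close to $1$. Below, the constants $C_i$ depend only on $n$ and $r$.

Let $\sigma\le\tau\le\vartheta$ and $\varepsilon>0$. By (\ref{eq:localhedge}), there is $\pi\in\A$ such that the process $G_t=V_{\sigma,t}-X^\pi_{\sigma,t}$, $t\ge\sigma$, satisfies $\E\,G_\tau^+\le\varepsilon$. We define, starting from $\sigma$,
\[
L=n\Big(G+\frac n2\langle G^c\rangle+\sum\psi_n(\Delta G)\Big),\qquad R=\mathcal E(L)=e^{nG}\prod\varphi(\Delta G)\,e^{-n\Delta G}.
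\]
By (\ref{eq:phi}), $0<R\le e^{nG}$. The process $L$ is special, with drift $n(b+h^n(\pi))\,dA\ge nk\,dA$. Integration by parts and (\ref{eq:inverse}) give
\[
d(R/\Lambda)=(R_-/\Lambda)\,(dL-nk\,dA).
\]
Hence $R/\Lambda$ is a local submartingale on $[\sigma,\tau]$.

We set $\rho=\inf\{t\ge\sigma:G_t>r+1\}\wedge\tau$ and $H=\{G_\rho\ge r+1\}$. By Lemma \ref{lem:adm}, $G+K$ is a submartingale on $[\sigma,\tau]$. Therefore $G_\rho\le r+\E(G_\tau^+\,|\,\F_\rho)$, which implies
\[
\Q(H)\le\varepsilon,\qquad\E(G_\rho\one_H)\le(r+1)\varepsilon .
\]
On $H$, we have $\rho>\sigma$ and $G_{\rho-}\le r+1\le G_\rho$. Since $e^{nz}(1+|z|)$ is bounded for $z\le r+1$, (\ref{eq:phi}) gives
\[
R_\rho\le e^{nG_{\rho-}}\big(1+2n^2(G_\rho-G_{\rho-})\big)\le C_1G_\rho\qquad\text{on }H .
\]
Outside $H$, we have $\rho=\tau$ and $R_\rho\le e^{nG_\tau}\le1+C_2G_\tau^+$. Before $\rho$, $R$ is bounded by $e^{n(r+1)}$. Thus $R/\Lambda$ is a true submartingale on $[\sigma,\rho]$. For every $H'\in\F_\sigma$, we deduce
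\[
\E\big(\one_{H'}/\Lambda_\sigma\big)\le\E\big(\one_{H'}R_\rho/\Lambda_\rho\big)\le\E\big(\one_{H'}/\Lambda_\tau\big)+C_3\,\varepsilon .
\]
Letting $\varepsilon\to0$, we find that $1/\Lambda$ is a submartingale on $[0,\vartheta]$. Being predictable and of finite variation, it is non-decreasing there. In view of (\ref{eq:inverse}), this proves (\ref{eq:kneg}).

\paragraph*{Passage to the limit}
By (\ref{eq:kneg}) and Lemma \ref{lem:select}, the projections on $N^\perp$ of the sets $\{p\in\C:b+h^n(p)\le0\}$ form a.e.\ a decreasing sequence of non-empty compact sets. Their intersection is not empty. Hence $b+\inf_\C h^\infty\le0$, where $h^\infty=\sup_nh^n$. By monotone convergence, $h^\infty$ is of the form (\ref{eq:h}) with $\lambda=\infty$ and $\Psi(u,y)=\psi_\infty(y-u)$, where
\[
\psi_\infty(z)=|z|\ \text{ if }z\le0,\qquad\psi_\infty(z)=\infty\ \text{ if }z>0 .
\]
Lemma \ref{lem:select} provides a regular $\C$-valued process $\pi$ with $b+h^\infty(\pi)\le0$ a.e. It follows that $G=V-X^\pi$ has no continuous martingale part, and that its jumps are non-positive with a locally integrable sum. Therefore
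\[
G=G_0+\sum\Delta G+\int\big(b+h^\infty(\pi)\big)\,dA
\]
is non-increasing. Thus $X^\pi\ge V-V_0\ge V\ge m$. This shows that $\pi\in\A$ and $X^\pi_T\ge\zeta$. \fin

\subsection{A3: Proof of Theorem \ref{thm:power}}

Here $a=0$. For $\pi\in\A^\times$, the jumps of $X^\pi$ are bounded from below, so $X^\pi$ is a local martingale by the theorem of Ansel and Stricker \cite{AS}. Hence $\pi$ is regular, and $W^\pi(\sigma,t)=\mathcal E(\pi\one_{(\sigma,T]}\cdot S)_t$ is a non-negative supermartingale. The variable $\zeta=D_T^{-1/(1-\eta)}$ is integrable by assumption, and $\EP\,w^\eta=\E(\zeta^{1-\eta}w^\eta)$ for every $w\ge0$.

\paragraph*{The value process}
Let $J(\sigma)$ be the essential supremum if $\eta>0$, and the essential infimum if $\eta<0$, of $\E(\zeta^{1-\eta}W^\pi(\sigma,T)^\eta\,|\,\F_\sigma)$ over $\A^\times$. By H\"older's inequality and the choice $\pi=0$, $J(\sigma)$ lies between $\E(\zeta\,|\,\F_\sigma)^{1-\eta}$ and $\E(\zeta^{1-\eta}\,|\,\F_\sigma)=1/D_\sigma$.

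By (F2), $\A^\times$ is stable under countable pasting. The argument of Section 3.3.1 therefore applies, with $W^\pi(\sigma,\tau)^\eta$ in place of $e^{-X^\pi_{\sigma,\tau}}$ and with reversed inequalities if $\eta>0$. It shows that $J$ is a c\`adl\`ag process with $\inf_tJ_t>0$, and that
\[
R_t=J_t\,W^\pi(\sigma,t)^\eta,\qquad t\ge\sigma,
\]
satisfies the supermartingale inequality if $\eta>0$ and the submartingale inequality if $\eta<0$.

The semimartingale $\Lambda=J^{1/(1-\eta)}$ is of class (D), since $\Lambda_t\le\E(\zeta\,|\,\F_t)$ if $\eta>0$ and $\Lambda\le1+J$ if $\eta<0$. So $Y=(1/\Lambda_-)\cdot\Lambda$ is special, with $\Delta Y>-1$. We define $h$ and $f$ by (\ref{eq:h}), with $\lambda=1/2$ and
\[
\Psi(u,y)=(1+y)\,\varphi\Big(\frac{1+u}{1+y}\Big),\qquad\varphi(s)=\frac{1-\eta+\eta s-s^\eta}{\eta(1-\eta)},
\]
for $u\ge-1$ and $y>-1$. Elsewhere, $\Psi=\infty$. The function $\varphi$ is convex, with $\varphi(1)=\varphi'(1)=0$ and $\varphi''(1)=1$, so it dominates a positive multiple of $(\sqrt s-1)^2$. Hence $\Psi$ dominates a positive multiple of $(\sqrt{1+u}-\sqrt{1+y})^2$. As $\chi(u)/6\le(\sqrt{1+u}-1)^2\le\chi(u)$ for $u\ge-1$, condition (\ref{eq:coercive}) holds.

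Whenever $R$ is finite, It\^o's formula gives $dR=R_-\,dL$, where
\[
L=(1-\eta)Y+\eta X^\pi-\eta(1-\eta)\Big(\tfrac12\big\langle(Y-X^\pi)^c\big\rangle+\sum\Psi(\Delta X^\pi,\Delta Y)\Big).
\]
When $R$ is special, its drift is thus
\begin{equation}\label{eq:powerdrift}
-\eta(1-\eta)\,R_-\big(h(\pi)-b/\eta\big)\,dA .
\end{equation}
Since $J$ is special, $\int_0^Th(0)\,dA<\infty$. The minimizer $\hat\pi$ of Lemma \ref{lem:select} is therefore regular. By (F3), it belongs to $\A^\times$ and the corresponding processes $R$ are finite and special.

\paragraph*{Identification of the drift}
Put $k=f-b/\eta$. We apply (\ref{eq:powerdrift}) to $\hat\pi$, starting from each rational time $s$. Almost surely, every $t>0$ satisfies $W^{\hat\pi}(s,t-)>0$ for some rational $s<t$. Hence $k\ge0$ a.e. It remains to show that $K=\int k\,dA$ vanishes.

If $\eta<0$, this follows as in (\ref{eq:small}), because $\sup_tW^\pi(0,t)$ is bounded in probability, uniformly in $\pi$.

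If $\eta>0$, the wealth may reach $0$ and we argue differently. For $\tau\ge\sigma$ and any event $H$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E(R_\tau\one_H\,|\,\F_\sigma)\le\E(\Lambda_\tau\one_H\,|\,\F_\sigma)^{1-\eta}.
\end{equation}
The variables $R_\tau$ are therefore uniformly integrable, uniformly in $\pi$. Fix $\sigma$, and choose strategies whose processes $R^j$ satisfy $\E(R^j_T\,|\,\F_\sigma)\to J_\sigma$ in $L^1$. Since $K$ is predictable and $R^j$ is a supermartingale, (\ref{eq:powerdrift}) yields
\[
\E\big(R^j_T\,K_{\sigma,T}\big)\le\E\int_\sigma^TR^j_-\,dK\le\frac{\E J_\sigma-\E R^j_T}{\eta(1-\eta)}\to0 .
\]
Hence $R^j_T\one_{\{K_T>K_\sigma\}}\to0$ in probability, and so in $L^1$. By (\ref{eq:holder}),
\begin{equation}\label{eq:flat}
\Lambda_\sigma\le\E\big(\zeta\one_{\{K_T=K_\sigma\}}\,\big|\,\F_\sigma\big)\qquad\text{for every }\sigma .
\end{equation}
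Let $\theta$ be a predictable time with values in $(0,T]\cup\{\infty\}$ such that $\Delta K_\theta>0$ on $\{\theta\le T\}$, and let $(\sigma_j)$ announce it. By (\ref{eq:flat}), $\Lambda_{\sigma_j\wedge T}\le\E(\zeta\one_{\{\theta>T\}}\,|\,\F_{\sigma_j\wedge T})$. The right-hand side tends to $0$ on $\{\theta\le T\}=\bigcap_j\{\sigma_j<T\}$. As $\inf_t\Lambda_t>0$, this event is negligible, and $K$ is continuous. Now take $\sigma=\inf\{t:K_t>0\}\wedge T$. By (\ref{eq:flat}), $\Lambda_\sigma=0$ on $\{\sigma<T\}$. So $\sigma=T$ a.s., and $K=0$.

\paragraph*{Verification}
For $\pi=\hat\pi$ and $\sigma=0$, the process $R$ is now a non-negative local martingale. If $\eta<0$, it is a supermartingale, and $\E R_T\le J_0$. If $\eta>0$, it is of class (D) by (\ref{eq:holder}), and $\E R_T=J_0$. In both cases $\hat\pi$ is optimal. \fin

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Ansel and C. Stricker, Couverture des actifs contingents et prix maximum, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994).

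\bibitem{Bar} J. Baranger, Existence de solutions pour des probl\`emes d'optimisation non convexe, \emph{J. Math. Pures Appl.} 52 (1973).

\bibitem{Bec} D. Becherer, Bounded solutions to backward SDEs with jumps for utility optimization and indifference hedging, \emph{Ann. Appl. Probab.} 16 (2006).

\bibitem{BBK} D. Becherer, M. B\"uttner and K. Kentia, On the monotone stability approach to BSDEs with jumps: extensions, concrete criteria and examples, in \emph{Frontiers in Stochastic Analysis}, Springer, 2019.

\bibitem{CR} A. \v{C}ern\'y and J. Ruf, On integrability of local utility maximizing strategies, arXiv:2610.17915.

\bibitem{CS} C. Czichowsky and M. Schweizer, Closedness in the semimartingale topology for spaces of stochastic integrals with constrained integrands, \emph{S\'eminaire de Probabilit\'es XLIII}, Springer, 2011.

\bibitem{six} F. Delbaen, P. Grandits, T. Rheinl\"ander, D. Samperi, M. Schweizer and C. Stricker, Exponential hedging and entropic penalties, \emph{Math. Finance} 12 (2002).

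\bibitem{DS} F. Delbaen and W. Schachermayer, The fundamental theorem of asset pricing for unbounded stochastic processes, \emph{Math. Ann.} 312 (1998).

\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilit\'es et potentiel, Chapitres V \`a VIII}, Hermann, 1980.

\bibitem{FK} H. F\"ollmer and D. Kramkov, Optional decompositions under constraints, \emph{Probab. Theory Related Fields} 109 (1997).

\bibitem{HKM} G. Heyne, M. Kupper and C. Mainberger, Minimal supersolutions of BSDEs with lower semicontinuous generators, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014).

\bibitem{HIM} Y. Hu, P. Imkeller and M. M\"uller, Utility maximization in incomplete markets, \emph{Ann. Appl. Probab.} 15 (2005).

\bibitem{HLT} Y. Hu, G. Liang and S. Tang, Utility maximization in constrained and unbounded financial markets: applications to indifference valuation, regime switching, consumption and Epstein--Zin recursive utility, arXiv:1707.00199.

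\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{Kal} J. Kallsen, $\sigma$-localization and $\sigma$-martingales, \emph{Theory Probab. Appl.} 48 (2004).

\bibitem{KK} I. Karatzas and C. Kardaras, The num\'eraire portfolio in semimartingale financial models, \emph{Finance Stoch.} 11 (2007).

\bibitem{LS} R. Laeven and M. Stadje, Robust portfolio choice and indifference valuation, \emph{Math. Oper. Res.} 39 (2014).

\bibitem{LZ} K. Larsen and G. \v{Z}itkovi\'c, On utility maximization under convex portfolio constraints, \emph{Ann. Appl. Probab.} 23 (2013).

\bibitem{Mor1} M.-A. Morlais, Quadratic BSDEs driven by a continuous martingale and applications to the utility maximization problem, \emph{Finance Stoch.} 13 (2009).

\bibitem{Mor2} M.-A. Morlais, Utility maximization in a jump market model, \emph{Stochastics} 81 (2009); arXiv:math/0612181.

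\bibitem{Mor3} M.-A. Morlais, An extended existence result for quadratic BSDEs with jumps with application to the utility maximization problem, arXiv:0809.0423.

\bibitem{Nutz} M. Nutz, The Bellman equation for power utility maximization with semimartingales, \emph{Ann. Appl. Probab.} 22 (2012).

\bibitem{Nutz2} M. Nutz, Power utility maximization in constrained exponential L\'evy models, \emph{Math. Finance} 22 (2012).

\bibitem{Peng} S. Peng, Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type, \emph{Probab. Theory Related Fields} 113 (1999).

\bibitem{Ras} M. R\'asonyi, On utility maximization without passing by the dual problem, arXiv:1702.00982.

\bibitem{Ste} S. B. Stechkin, Approximation properties of sets in normed linear spaces, \emph{Rev. Math. Pures Appl.} 8 (1963).

\bibitem{You} L. C. Young, \emph{Lectures on the Calculus of Variations and Optimal Control Theory}, Saunders, 1969.

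\end{thebibliography}

\end{document}
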